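\documentclass[11pt,leqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\C}{\mathbb C}
\newcommand{\mc}{\mathcal}\newcommand{\m}{\mathbf m}\newcommand{\sw}{\mathsf w}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\re}{Re}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Gr}{Gr}\DeclareMathOperator{\Mat}{Mat}

\title{\bf Quantum cluster algebras and quantum difference modules: quivers with potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a nondegenerate graded quiver with potential, with any ranks and any generic stability condition, we show that the quantum cluster algebra acts on the quantum difference module spanned by the $K$-theoretic descendant $I$-functions at a suitable level. The quantum parameter is the weight of loop rotation. This gives a precise form and a proof of a prediction of He and Zhang. The proof rests on a Seiberg duality theorem with descendants: the modules of two quivers related by a mutation are identified by a quantum dilogarithm. For projective quiver varieties of acyclic quivers, the module is a flat deformation of quasimap quantum cohomology, and the action deforms multiplication by Chern polynomials.
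\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Overview}
Benini, Park and Zhao \cite{BPZ} observed that Seiberg duality acts on the Chern polynomials of a quiver gauge theory as a cluster mutation. He and Zhang \cite{HZ} conjectured that the cluster algebra of a quiver with potential (QP) maps to $QH_S^*(\mc Z)[t]$, where $\mc Z$ is the critical locus in the quiver variety, and they proved this for flag varieties. Zhang and Zhou \cite{ZZ} constructed the map for acyclic quivers, using quasimap quantum cohomology. In these results all algebras are commutative.

He and Zhang also predicted a noncommutative structure: the quantum difference module should carry a \emph{quantum} cluster algebra \cite[\S1.5]{HZ}. They did not formulate a precise statement. We construct this structure for all nondegenerate graded QPs. Oriented cycles, infinite mutation type and singular critical loci are allowed.

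Let $q=v^2$ be the weight of loop rotation, and let $\mc T$ be the quantum torus containing the quantum cluster algebra $\mathscr A_q$. Its generators are the initial cluster variables $X_i$. We write the $I$-function $I^f$ with descendant $f$ as a series in the noncommuting monomials
\[
Y_k=X^{\sum_i b_{ik}e_i}\in\mc T ,
\]
which replace the K\"ahler variables. Its coefficients lie in the critical cohomology $\mc H$. The \emph{quantum difference module} $\mc M$ consists of the convergent sums $\sum_\m I^{f_\m}X^\m$, where the $f_\m$ are polynomials in the $K$-theoretic Chern roots and the equivariant parameters. The torus acts on series from the right by multiplication, and from the left by multiplication twisted with the line bundles $\det V_i$. The left action of $X_i$ inserts the descendant $\det V_i$, so it preserves $\mc M$. The left action of $X_i^{-1}$ does not in general.

\subsection{Seiberg duality for quantum difference modules}
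Put $\Psi(Y)=\prod_{s\ge0}(1+v^{2s+1}Y)$. Primes refer to the mutated QP.

\begin{thm}[Theorem \ref{thm:dual}]\label{thm:A}
Let $k$ be a gauge node of a graded QP that lies on no $2$-cycle, and let $\epsilon$ be the sign of the stability parameter $\theta_k$. There is an isomorphism $\kappa:\mc H\to\mc H'$ such that
\[
I\longmapsto \Psi(Y_k^{\epsilon})^{\epsilon}\cdot\kappa(I)
\]
is an isomorphism of right modules $\mc M\to\mc M'$. It intertwines the two left actions through quantum cluster mutation.
\end{thm}

With one gauge node and no descendants, identities of this kind are Kajihara's Euler transformation \cite{Ka} and its variants \cite{DW,Yo}. A tropical relation between three-dimensional dualities and mutation was found in \cite{Xie}. To iterate the duality we need all descendants, together with an exact match of the levels at the neighbouring nodes. The noncommuting K\"ahler variables provide this match.

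\subsection{The quantum cluster algebra structure}
\begin{thm}[Theorem \ref{thm:action}]\label{thm:B}
For every nondegenerate graded QP, every rank vector and every generic stability condition, the left action of $\mathscr A_q$ preserves $\mc M$. It is faithful whenever $\mc M\ne0$.
\end{thm}

Thus the denominator of every quantum cluster variable cancels against the difference equations. In the anticanonical phase the resulting expansions are finite, and their coefficients are series over $\Z[v^{\pm1}]$. The passage from Theorem \ref{thm:A} to Theorem \ref{thm:B} uses the Fock--Goncharov factorization of a mutation \cite{FG}, much as Nagao does in Donaldson--Thomas theory \cite{Na}.

\subsection{Acyclic quivers}
\begin{thm}[Theorem \ref{thm:acyclic}]
Let $\mc X$ be a nonempty projective quiver variety of an acyclic quiver. Then $\mc M$ has a form over $\Q[v^{\pm1}]$ that is stable under $\mathscr A_q$ and free of rank $\chi(\mc X)$ over the equivariant Novikov ring. At $v=1$, after extension of scalars, it becomes the quasimap quantum cohomology $QH_S^*(\mc X)[t]$, and the action becomes the homomorphism of \cite{HZ,ZZ}.
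\end{thm}

For a partial flag variety no completion is needed. We obtain an embedding of the quantum cluster algebra of type $A_n$ into matrices over a quantum torus, deforming quantum multiplication by Chern polynomials.

\subsection{Scope and remaining questions}
The grading of the potential is the usual $R$-charge, and our $I$-function requires it. When $W\neq0$ we take the abelianization formula as the definition of $I^f$. We identify the limit $v=1$ with a quantum cohomology ring only for acyclic quivers. In particular, we do not prove the conjecture of \cite{HZ} for the stable-map quantum cohomology of a general critical locus.

\subsection{Outline of the paper}
Section \ref{sec:prelim} sets up quivers, quantum cluster algebras and critical cohomology. Section \ref{sec:module} defines $\mc M$. The three theorems are proved in Sections \ref{sec:dual}, \ref{sec:action} and \ref{sec:acyclic}.

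\section{Quivers, quantum cluster algebras and critical cohomology}\label{sec:prelim}
\subsection{Graded quivers with potentials}
Let $Q$ be a finite quiver without loops, with gauge nodes $Q_g$ and frozen nodes $Q_f$. Put $b_{ij}=\#(i\to j)-\#(j\to i)$. A series of paths $\sum c_pp$ is \emph{convergent} if its norm $\sum|c_p|\tau^{\mathrm{length}(p)}$ is finite for some $\tau>0$.

\begin{dfn}
A \emph{graded QP} consists of $Q$, a degree function $\rho:Q_1\to\Z$, and a convergent potential $W$ whose cycles all have degree $1$.
\end{dfn}

Let $k\in Q_g$ lie on no $2$-cycle, and let $\epsilon=\pm1$. The \emph{premutation} \cite{DWZ} replaces the arrows $\alpha:i\to k$ and $\beta:k\to j$ by reversed arrows $\alpha^*,\beta^*$, and adds arrows $[\beta\alpha]:i\to j$. Its potential is $[W]+\sum[\beta\alpha]\alpha^*\beta^*$, where $[W]$ is obtained from $W$ by writing $[\beta\alpha]$ for $\beta\alpha$. As in \cite{AO}, set $\rho([\beta\alpha])=\rho(\alpha)+\rho(\beta)$ and
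\[
(\rho(\alpha^*),\rho(\beta^*))=
\begin{cases}(1-\rho(\alpha),\,-\rho(\beta))&\epsilon=1,\\
(-\rho(\alpha),\,1-\rho(\beta))&\epsilon=-1.\end{cases}
\]
The next lemma is a graded form of the convergent splitting theorem of \cite{HK}.

\begin{lem}\label{lem:split}
There is a degree-preserving automorphism, convergent together with its inverse, that takes $W$ to $W_{\rm red}+\sum_i\omega_i\bar\omega_i$ up to rotation of cycles. Here the $\omega_i,\bar\omega_i$ are distinct arrows, and $W_{\rm red}$ has order at least $3$ and does not contain them.
\end{lem}
\begin{proof}
After a homogeneous linear change, $W=\sum\omega_i\bar\omega_i+W_{\ge3}$. Substitute $\omega_i+g_i$ and $\bar\omega_i+\bar g_i$, where $g_i,\bar g_i$ have order at least $2$ and the appropriate degrees. Rotating each cycle by a fixed rule, write
\[
\sum g_i\bar g_i+W_{\ge3}(\omega+g,\bar\omega+\bar g)=\sum(\omega_i\bar H_i+H_i\bar\omega_i)+H_0,
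\]
with $H_0$ free of the $\omega_i,\bar\omega_i$. We need a fixed point of $(g,\bar g)\mapsto(-H,-\bar H)$. On the ball of radius $\tau^{3/2}$ this map has size $O(\tau^2)$ and Lipschitz constant $O(\tau^{1/2})$. It is therefore a contraction for small $\tau$. The inverse substitution solves $g'=-g(\omega+g',\bar\omega+\bar g')$ and the corresponding equation for $\bar g'$. This is again a contraction after decreasing $\tau$.
\end{proof}

The \emph{mutation} is the premutation followed by deleting the $\omega_i,\bar\omega_i$ and keeping $W_{\rm red}$. Forgetting degrees, it is the mutation of \cite{DWZ}. A graded QP is \emph{nondegenerate} if neither it nor any of its iterated mutations at gauge nodes has a $2$-cycle through a gauge node. Arrows between frozen nodes are retained.

\subsection{Quantum cluster algebras}
Let $\mathsf L$ be a lattice with basis $e_i$, indexed by the nodes and possibly by further frozen labels. For these labels we choose any integers $b_{ik}$, $k\in Q_g$. Put $p_k=\sum_ib_{ik}e_i$, and fix an integral skew form $\Lambda$ with
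\[
\Lambda(e_i,p_k)=\delta_{ik}.
\]
Such a form always exists if the further labels are principal coefficients. The quantum torus $\mc T$ has the $\Z[v^{\pm1}]$-basis $X^\m$, $\m\in\mathsf L$, with $X^\m X^{\m'}=v^{\Lambda(\m,\m')}X^{\m+\m'}$. Write $X_i=X^{e_i}$, $Y_k=X^{p_k}$ and $Y^d=X^{\sum d_kp_k}$. Then
\begin{equation}\label{eq:comm}
X_iY^d=q^{d_i}Y^dX_i,\qquad Y^dY_k=v^{\sum_jb_{kj}d_j}\,Y^{d+e_k}.
\end{equation}
The quantum cluster algebra $\mathscr A_q$ of \cite{BZ} is generated over $\Z[v^{\pm1}]$ by the variables obtained from the $X_i$ by iterating
\[
X_k'=X^{-e_k+\sum_i[b_{ik}]_+e_i}+X^{-e_k+\sum_i[-b_{ik}]_+e_i}.
\]
We do not invert frozen variables. The quantum Laurent phenomenon \cite{BZ} states that $\mathscr A_q\subset\mc T$.

Fix an injective homomorphism $\vartheta:\mathsf L\to\mathbb R$ and put $\theta_k=\vartheta(p_k)$. For a $\Z[v^{\pm1}]$-module $H$, let $H((X))$ be the set of series $\sum h_\m X^\m$ with finitely many nonzero terms in each half-space $\vartheta\le C$. Then $\Q(v)((X))$ is a skew field.

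For $\epsilon=\operatorname{sign}\theta_k$, define
\begin{equation}\label{eq:trop}
e_k'=-e_k+\sum_i[-\epsilon b_{ik}]_+e_i,\qquad p_k'=-p_k,\qquad p_j'=p_j+[\epsilon b_{kj}]_+p_k\quad(j\ne k),
\end{equation}
and $e_i'=e_i$ for $i\ne k$. The coordinates of the $p_j'$ in the new basis form the mutated exchange matrix, and $\Lambda(e_i',p_j')=\delta_{ij}$. Put $\Psi_k=\Psi(Y_k^\epsilon)^\epsilon$. The equation $\Psi(Y)=(1+vY)\Psi(qY)$ gives the factorization of \cite{FG}:
\begin{equation}\label{eq:FG}
\Psi_kX_k'\Psi_k^{-1}=X^{e_k'},\qquad \Psi_kX_i\Psi_k^{-1}=X^{e_i'}\quad(i\ne k).
\end{equation}

\subsection{Quiver varieties}
Fix ranks $r_i\ge0$, equal to zero at the further labels. We regard $r$ as a linear form on $\mathsf L$. Put
\[
N_f(k)=\sum_{k\to j}r_j,\qquad N_a(k)=\sum_{i\to k}r_i,\qquad c_k=N_f(k)-N_a(k)=-r(p_k).
\]
Let $V_i=\C^{r_i}$ and $\Rep=\bigoplus_{i\to j}\Hom(V_i,V_j)$. The gauge group $G=\prod_{k\in Q_g}GL(V_k)$ has diagonal torus $T$ and Weyl group $\mathfrak S$. Let $S$ be the diagonal torus at the frozen nodes.

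A representation is \emph{stable} if $\theta\cdot\dim U<0$ for all nonzero subrepresentations $U$ supported on $Q_g$, and $\theta\cdot\dim U>0$ for all nonzero quotients $U$ supported on $Q_g$. Every chamber of stability conditions contains a $\theta$ arising from some $\vartheta$. The group $G$ acts freely on the stable locus, and $\mc X=\Rep^s/G$ is smooth and projective over the affine quotient \cite{Ki}.

The function $\sw=\tr W$ is holomorphic on an invariant neighbourhood of the nullcone. Let $\mc Z\subset\mc X$ be the compact set of its critical points lying over the origin of the affine quotient. To mutate these data at $k$, we mutate the QP with $\epsilon=\operatorname{sign}\theta_k$, change basis by \eqref{eq:trop}, and keep $\Lambda,\vartheta,r$. The new rank is $N_f(k)-r_k$ if $\epsilon=1$ and $N_a(k)-r_k$ if $\epsilon=-1$. We assume $\mc Z\neq\emptyset$, as otherwise our modules are zero. Stability then makes the new rank nonnegative.

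\subsection{Critical cohomology}
All equivariant cohomology is taken for compact forms of the groups. Put
\[
\mc H=\mc H(\mc X,\sw,\mc Z)=\prod_n\ \varinjlim_U H_S^n\big(U,\,U\cap\{\re\sw>0\};\,\Q(v)\big),
\]
where $U$ runs over the invariant neighbourhoods of $\mc Z$. This is the completed equivariant cohomology of $\mc Z$ with coefficients in the vanishing cycles of $\sw$. Every cohomology class with support in $\{\re\sw\le0\}$ defines an element of $\mc H$. We use the following standard form of dimensional reduction.

\begin{lem}\label{lem:Kn}
Let $s$ be a transverse section of a vector bundle $N$ on a complex manifold $B$, with zero locus $\mc X$. Let $\sw$ be holomorphic on $B$, and put $\sw'=\sw+\langle b,s\rangle$ on the total space of $N^\vee$. Assume all data are equivariant. Projection identifies the critical sets of $\sw'$ and $\sw|_{\mc X}$. Along corresponding compact subsets, pullback to $N^\vee|_{\mc X}$ followed by pushforward is an isomorphism of critical cohomology.
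\end{lem}
\begin{proof}
The map is induced by a morphism of complexes of sheaves, so we may work locally. Then $B=\mc X\times\C^n$, the section $s$ is the second projection, and $\sw=\sw|_{\mc X}+\langle h,s\rangle$. Translating $b$ by $h$ gives $\sw'=\sw|_{\mc X}+\langle b,s\rangle$. The vanishing cohomology of $\langle b,s\rangle$ is freely generated by the class of $\{s=0\}$, so the Thom--Sebastiani theorem applies.
\end{proof}

\section{The quantum difference module}\label{sec:module}
\subsection{Descendant $I$-functions}
Let $a,b$ index the standard basis vectors of $V=\bigoplus V_i$. We write $a\to b$ for a matrix entry of an arrow, and $\rho$ for the degree of that arrow. Let $\sigma_a$ be the equivariant Chern roots on $\Rep^s/T$. Put $x_a=e^{\sigma_a}$, and let $L_i$ be the product of the $x_a$ at the node $i$.

A cocharacter $d=(d_a)$ of $T$ has $d_a=0$ at frozen nodes. Write $|d|\in\Z^{Q_g}$ for its sums at the nodes, and put $u_a=x_aq^{d_a}$. Define
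\begin{equation}\label{eq:gamma}
\gamma_\rho^{ab}(d_a,d_b)=\frac{(-1)^{d_b}\,v^{d_b(d_b-d_a+2\rho-1)}}{\prod_{s=1}^{d_a-d_b-\rho}(x_b-q^sx_a)},
\qquad
\Gamma_d=(-v)^{\sum_ad_a}\prod_{a\to b}\gamma^{ab}_\rho(d_a,d_b)\;Y^{|d|}.
\end{equation}
For $n<0$, the symbol $\prod_{s=1}^n$ means the reciprocal of $\prod_{s=n+1}^0$. Factors with $s\ne0$ are units.

The factor $x_b-x_a$ occurs, in the numerator, exactly when $d_a-d_b<\rho$. We interpret it as the Thom class of the hyperplane on which that entry vanishes, multiplied by the unit $(x_b-x_a)/(\sigma_b-\sigma_a)$. Thus the coefficient of $\Gamma_d$ is a unit times the Thom class of
\[
\Rep_d=\{\alpha(U_h)\subset U_{h-\rho(\alpha)}\text{ for all }\alpha\text{ and }h\},
\]
where $U_h$ is spanned by the basis vectors with $d_a\le h$. On $\Rep_d$ each cycle of $W$ strictly lowers this filtration, so $\sw=0$. Hence $\Gamma_d$ defines a class in the critical cohomology of $\Rep^s/T$, formed with neighbourhoods pulled back from $\mc X$.

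\begin{lem}\label{lem:conv}
There are $\delta>0$ and $C$ such that $\theta\cdot|d|\ge\delta\max_a|d_a|-C$ whenever $\Rep_d$ contains a stable point. If all arrows of nonzero degree vanish at that point, we may take $C=0$.
\end{lem}
\begin{proof}
We have
\[
\theta\cdot|d|=\sum_{h\ge0}\theta\cdot\dim(V/U_h)-\sum_{h<0}\theta\cdot\dim U_h .
\]
At least $\max_a|d_a|$ of the displayed spaces are nonzero. By stability, each of them contributes at least $\delta$ if $U_h$ is a subrepresentation. This can fail only when some $d_a$ lies in $(h,h+\max|\rho|]$, and so for boundedly many $h$. Under the last hypothesis it never fails.
\end{proof}

Let $\mc P=\Z[u_a]^{\mathfrak S}$, where the frozen variables $u_a$ are included. Let $\Delta$ be the product of the Vandermonde determinants at the gauge nodes.

\begin{dfn}
The \emph{$I$-function with descendant} $f\in\mc P\otimes\Q(v)$ is
\[
I^f=\frac1{\Delta(x)}\sum_df(u)\Delta(u)\Gamma_d\ \in\ \mc H((X)).
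\]
For a ring $\Bbbk$ between $\Z[v^{\pm1}]$ and $\Q(v)$, put
\[
\mc M_\Bbbk=\Big\{\sum I^{f_\m}X^\m\ :\ \sum f_\m X^\m\in(\mc P\otimes\Bbbk)((X))\Big\}.
\]
The \emph{quantum difference module} is $\mc M=\mc M_{\Q(v)}$.
\end{dfn}

The sums converge by Lemma \ref{lem:conv}. The sum over $d$ is $\mathfrak S$-anti-invariant. By the Leray--Hirsch theorem for pairs, it is $\Delta(x)$ times a unique series in $\mc H$.

The skew field $\Q(v)((X))$ acts on $\mc H((X))$ from the right by multiplication. It acts from the left by
\[
X^\m\cdot(hX^{\m'})=L^\m h\,X^\m X^{\m'},\qquad L^\m=\prod_iL_i^{\m_i}.
\]
The two actions commute. If $D_i$ is the product of the $u_a$ at the node $i$, then \eqref{eq:comm} gives
\begin{equation}\label{eq:insert}
X_i\cdot I^f=I^{D_if}X_i .
\end{equation}

\subsection{Identities for the summands}
The following identities of rational functions are direct consequences of \eqref{eq:gamma}:
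\begin{gather}
\gamma^{ab}_{\rho+s}(d_a+s,d_b)=v^{sd_b}\gamma^{ab}_\rho(d_a,d_b),\label{eq:source}\\
\gamma^{ab}_{\rho+s}(d_a,d_b-s)=(-1)^sv^{s(d_a+1-2\rho-s)}\gamma^{ab}_\rho(d_a,d_b),\label{eq:target}\\
\gamma^{ab}_\rho(d_a,d_b)\,\gamma^{ba}_{1-\rho}(d_b,d_a)=(-1)^\rho v^{\rho(1-\rho)}(x_a-x_b),\label{eq:mass}\\
\gamma_0^{aa}(d_a,d_a)=(-v)^{-d_a},\qquad \gamma^{ab}_0(d_a,d_b)\,\gamma^{ba}_0(d_b,d_a)=\frac{x_a-x_b}{u_a-u_b}.\label{eq:roots}
\end{gather}
For an index $a$ at a gauge node $k$, raising $d_a$ by one gives
\begin{equation}\label{eq:rec}
\prod_{a\to b}(u_b-q^{1-\rho}u_a)\;\Gamma_{d+1_a}=-v\prod_{b\to a}(u_b-q^{\rho}u_a)\;\Gamma_dY_k .
\end{equation}
Indeed, apart from the displayed linear factors, an outgoing entry contributes $v^{d_b}$ and an incoming entry contributes $v^{-d_b}$. These powers are absorbed by \eqref{eq:comm}.

\subsection{Comparison with the usual $I$-function}
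Suppose $W=0$ and $\rho=0$. Let $\langle\,,\rangle$ be the Euler form of $Q$, and put $z^e=v^{\langle e,e\rangle}\prod_jL_j^{\langle e,e_j\rangle}\,Y^e$. By \eqref{eq:gamma} and \eqref{eq:roots},
\[
I^f=\sum_d f(u)\,
\frac{\prod_{a\sim b}(qx_a/x_b;q)_{d_a-d_b}}{\prod_{a\to b}(qx_a/x_b;q)_{d_a-d_b}}\,
\prod_b\Big((-x_b)^{d_b}q^{\binom{d_b}2}\Big)^{\ell_b}\,z^{|d|}.
\]
Here $a\sim b$ runs over the roots of $G$, and $\ell_b=N_a(j)-r_j$ for $b$ at the node $j$. This is the abelianization formula for the $K$-theoretic quasimap $I$-function \cite{Wen}, with descendant $f$ and a level structure \cite{RZ}.

In these variables $D_j$ acts as the difference operator $L_jq^{z_j\partial/\partial z_j}$. The left and right actions of $Y_k$ are, respectively,
\[
v^{-1}z_kD_k^{-1}\prod_{i\to k}D_i
\qquad\text{and}\qquad
v^{-1}z_kD_k^{-1}\prod_{k\to j}D_j .
\]
So both are ordinary difference operators. They form two commuting quantum tori, as in the symplectic double of \cite{FG}.

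\begin{ex}
Suppose $\rho$ takes the values $0$ and $1$. Assume that $\mc Z$ lies in the quiver variety of the arrows of degree $0$, and is the transverse zero locus there of the relations $\partial_\alpha W$ with $\rho(\alpha)=1$. The critical loci of type $A$ in \cite{HZ} have this form. Lemma \ref{lem:Kn} identifies $\mc H$ with the completion of $H_S^*(\mc Z)$. By Lemma \ref{lem:conv}, the lowest term of $I^1$ is a unit. Hence $\mc M\neq0$.
\end{ex}

\section{Proof of Seiberg duality}\label{sec:dual}
We prove the following refinement of Theorem \ref{thm:A}.

\begin{thm}\label{thm:dual}
Let $k\in Q_g$ lie on no $2$-cycle, and let $\epsilon=\operatorname{sign}\theta_k$. There is an isomorphism $\kappa:\mc H\to\mc H'$, commuting with all $L^\m$, such that $\Phi(I)=\Psi_k\cdot\kappa(I)$ satisfies
\begin{equation}\label{eq:dual}
\Phi(I^f)=\sum_{l\ge0}I'^{\,f_l}\,Y_k^{\epsilon l}\,\Theta,\qquad
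\Phi^{-1}(I'^{\,g})=\sum_{l\ge0}I^{g_l}\,Y_k^{\epsilon l}\,\Theta^{-1}
\end{equation}
for homogeneous $f\in\mc P$ and $g\in\mc P'$. Here:
\begin{enumerate}
\item $f_l$ and $g_l$ are homogeneous polynomial descendants over $\Q(v)$, of degrees $\deg f-l\epsilon c_k$ and $\deg g-l\epsilon c_k$;
\item their coefficients lie in $\Z[v^{\pm1}]$ if $\epsilon c_k\ge0$;
\item $\Theta$ is a fixed power of $Y_k$, multiplied when $c_k=0$ by $\Psi(q^sY_k^\epsilon)^\epsilon$ for a fixed $s\in\Z$.
\end{enumerate}
In particular $\Phi(\mc M)=\mc M'$, and $\Phi(\xi\cdot I)=(\Psi_k\xi\Psi_k^{-1})\cdot\Phi(I)$ for all $\xi\in\Q(v)((X))$.
\end{thm}

Whenever we apply Lemma \ref{lem:Kn}, the bundle $N$ has Chern roots of the form $\sigma_b-\sigma_a$. We multiply the isomorphism by the unit $\prod(x_b-x_a)/(\sigma_b-\sigma_a)$ over these roots. We are also free to rescale it by a constant in $\pm v^{\Z}$.

\subsection{Removing $2$-cycles}
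\begin{lem}\label{lem:reduce}
Suppose an automorphism as in Lemma \ref{lem:split} takes $W$ to $W_0+\sum\omega_i\bar\omega_i$, with $W_0$ free of the $\omega_i,\bar\omega_i$. Then the critical cohomology of $W$ is isomorphic to that of $W_0$ on the quiver without these arrows. The isomorphism matches all $L^\m$ and all $I^f$.
\end{lem}
\begin{proof}
The automorphism induces an equivariant biholomorphism near the nullcone. It preserves subrepresentations, and hence stability. It preserves each $\Rep_d$ because it is homogeneous. We may therefore assume $W=W_0+\sum\omega_i\bar\omega_i$. All $\omega_i,\bar\omega_i$ vanish at critical points, so Lemma \ref{lem:Kn} applies with $s=(\omega_i)$.

Let $s_0$ be an entry of some $\omega_i$, and let $b_0$ be the dual entry of $\bar\omega_i$. Their degrees add up to $1$, so exactly one of them vanishes on $\Rep_d$. The module $H^*_{S^1}(\C^2,\{\re s_0b_0>0\})$, for the action with weights $\pm1$, is free of rank one on the class of $\{s_0=0\}$. Forgetting supports shows that the class of $\{b_0=0\}$ is its negative.

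Thus \eqref{eq:mass} holds with supports, if $x_a-x_b$ is read as the corresponding multiple of the class of $\{s_0=0\}$. Taking the product over all entries, we see that the isomorphism sends each summand for $W_0$ to the summand for $W$, up to a constant independent of $d$.
\end{proof}

\subsection{A duality for hypergeometric series}
Let $y_1,\dots,y_N$ and $w_1,\dots,w_{N'}$ be variables. Let $\mathbb A$ be the ring of polynomials over $\Z[q^{\pm1}]$ that are symmetric in each set. Put
\[
P(u)=\prod_n(y_n-u),\qquad R(u)=\prod_m(w_m-u),\qquad \eta=z\,R(0)/P(0).
\]
Define linear functionals on polynomials in $u$ by
\[
J_n(g)=\sum_{l\ge0}z^lg(y_nq^l)\prod_{s=1}^l\frac{R(y_nq^{s-1})}{P(y_nq^s)},\qquad
J_n'(g)=\sum_{l\ge0}(z/q)^lg(y_nq^{-l})\prod_{s=1}^l\frac{R(y_nq^{-s})}{P(y_nq^{-s})}.
\]
Fix $0\le r\le N$, and let $K$ run over the $r$-element subsets of $\{1,\dots,N\}$. For symmetric polynomials $f$ and $f'$ in $r$ and $N-r$ variables, define vectors $F(f)$ and $F'(f')$ with entries
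\[
F_K(f)=\frac{(\bigotimes_{n\in K}J_n)(f\Delta)}{\Delta(y_K)},\qquad
F'_K(f')=\frac{(\bigotimes_{n\notin K}J'_n)(f'\Delta)}{\Delta(y_{K^c})}.
\]

\begin{lem}\label{lem:hyp}
There is a series $\mathsf h\in1+z(\mathbb A\otimes\Q(q))[[z]]$ such that the vectors $(\eta;q)_\infty F(f)$ and the vectors $\mathsf hF'(f')$ span the same $\mathbb A[[z]]$-module. We have $\mathsf h=1$ if $N>N'$, and $\mathsf h=(z;q)_\infty$ if $N=N'$. In all cases $\mathsf h$ has degree zero when $\deg y_n=\deg w_m=1$ and $\deg z=N-N'$.
\end{lem}
\begin{proof}
For $N=0$ take $\mathsf h=(\eta;q)_\infty$. Assume $N>0$.

\emph{Step 1: reduction to minors.} Shifting the summation index shows that $J_n$ annihilates
\[
\mc Dg=P(u)g(u)-zR(u)g(qu),
\]
and that $J_n'$ annihilates $P(u)g(u)-(z/q)R(u/q)g(u/q)$. By repeated division by $P$, every polynomial is congruent, modulo either family, to one of degree less than $N$ over $\mathbb A[[z]]$. Form the square matrices $J=(J_n(u^i))$ and $J'=(J_n'(u^i))$ with $0\le i<N$. The span of the $F(f)$ is then generated by the vectors $(\det J_{K,C}/\Delta(y_K))_K$, where $C$ is a set of $r$ columns. The same holds for $F'$, with rows $K^c$ and $N-r$ columns of $J'$.

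\emph{Step 2: a bilinear relation.} We use a duality relation of the type found in \cite{BJ}, proved by residues as in \cite{FKY}:
\[
\sum_n\frac{J_n(g)J_n'(g')}{P'(y_n)}
=\sum_{l\ge0}(z/q)^l\sum\operatorname{Res}\ g(u)g'(uq^{-l})\,
\frac{\prod_{s=1}^lR(uq^{-s})}{\prod_{s=0}^lP(uq^{-s})}\,du .
\]
The inner sum is over the finite poles. The pole $u=y_nq^j$ gives the product of term $j$ of $J_n$ and term $l-j$ of $J_n'$, divided by $P'(y_n)$. Expanding at $u=\infty$ shows that the inner sum lies in $\mathbb A$.

Hence $\mathsf G=J^{\mathsf T}\operatorname{diag}(1/P'(y_n))J'$ has entries in $\mathbb A[[z]]$. At $z=0$ it is antitriangular with antidiagonal entries $\pm1$, so it is invertible over $\mathbb A[[z]]$. Apply Jacobi's complementary minor formula and the Cauchy--Binet formula to
\[
(J^{\mathsf T})^{-1}=\operatorname{diag}(1/P'(y_n))\,J'\,\mathsf G^{-1}.
\]
We also have
\[
\Delta(y)\Delta(y_{K^c})=\pm(-1)^{\sum_{n\in K}n}\Delta(y_K)\prod_{n\notin K}P'(y_n),
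\]
with the first sign independent of $K$. Since $\bigwedge^{N-r}\mathsf G$ is invertible, the span of the $F(f)$ equals $\delta(z)$ times the span of the $F'(f')$, where $\delta(z)=\det J/\Delta(y)$. Note that $\delta(0)=1$.

\emph{Step 3: the determinant.} Write $(-u)^N=\mc Dg+g_1$, with $\deg_ug_1<N$ and $g\in1+z\mathbb A[u][[z]]$. Then $-g_1(0)=P(0)(1-\eta)g(0)$. Taking determinants in $J_n(u^{i+1})(z)=y_nJ_n(u^i)(qz)$ gives
\[
P(0)\,\delta(qz)=-g_1(0)\,\delta(z).
\]
So $\mathsf h=(\eta;q)_\infty\delta$ satisfies $\mathsf h(qz)=g(0)\mathsf h(z)$. This recursion puts its coefficients in $\mathbb A\otimes\Q(q)$ and proves homogeneity. Finally, $g=1$ if $N>N'$, and $g=1/(1-z)$ if $N=N'$.
\end{proof}

\subsection{The geometry of a premutation}
Assume $\theta_k>0$. In this subsection and the next, primes refer to the premutation. Put
\[
E=\bigoplus_{i\to k}V_i,\qquad F=\bigoplus_{k\to j}V_j,\qquad \Gr=\Gr(r_k,F).
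\]
Let $\Rep^\circ$ be the space of arrows not incident to $k$. Stability forces $V_k\to F$ to be injective and $F\to V_k'$ to be surjective. Dividing these two open loci by the gauge group at $k$ gives $\Rep^\circ\times\mc Y$ and $\Rep^\circ\times\mc Y'$, where
\begin{align*}
\mc Y&=\{(A,M)\in\Gr\times\Hom(E,F):M(E)\subset A\},\\
\mc Y'&=\{(A,M,b):A\in\Gr,\ M\in\Hom(E,F),\ b\in\Hom(F/A,E)\}.
\end{align*}
The induced map $\bar M:E\to F/A$ is a transverse section over $\Gr\times\Hom(E,F)$, with zero locus $\mc Y$. Moreover $\sw'=\tr[W]+\tr(b\bar M)$. This is the picture of the duality described in \cite[\S2]{BPZ}, and it is the situation of Lemma \ref{lem:Kn}.

\begin{lem}
The bijection between critical points identifies $\mc Z$ with $\mc Z'$. A point of $\Rep^\circ\times\mc Y$ is stable if and only if its lift with $b=0$ is stable.
\end{lem}
\begin{proof}
At a critical point,
\begin{equation}\label{eq:crit}
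\alpha^*\beta^*=-\partial_{[\beta\alpha]}[W].
\end{equation}
The right side is a series of paths of positive length in $\Rep^\circ$ and $M$. The nullcone is cut out by the traces of cycles and the paths between frozen nodes. So \eqref{eq:crit} shows that the bijection respects the nullcones.

Call a family of subspaces $(U_j)_{j\ne k}$ \emph{closed} if it is preserved by $M$ and by the arrows in $\Rep^\circ$. Let $U_F\subset F$ be the corresponding subspace. The closed families are exactly the restrictions of subrepresentations of the original point, and the largest extension has $U_k=A\cap U_F$. If the lift is critical, or has $b=0$, they are also the restrictions of subrepresentations of the lift; in the critical case this follows from \eqref{eq:crit}. The smallest extension has $U_k'=(U_F+A)/A$.

Since $\theta_k>0>\theta_k'$, it suffices to test stability on these extremal extensions. They satisfy $\dim U_k+\dim U_k'=\dim U_F$. By \eqref{eq:trop}, $\theta$ and $\theta'$ therefore agree on corresponding subrepresentations supported on $Q_g$, and likewise on quotients. The zero family and the full family give the zero and full representations on both sides.
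\end{proof}

Let $B$ be the quotient, by the remaining gauge groups, of the stable points with $b=0$ near the nullcone. Lemma \ref{lem:Kn} now gives an isomorphism $\kappa:\mc H\to\mc H'$. Since $V_k'=F/V_k$, we have $L_k'=L^{e_k'}$. Thus $\kappa$ commutes with all $L^\m$.

\subsection{Comparison of the $I$-functions}
Fix the components of $d$ away from $k$. Let $m$ and $n$ index the bases of $E$ and $F$, and let $\rho_m,\rho_n$ be the degrees of the corresponding arrows $\alpha,\beta$. Put
\[
\tilde d_n=d_n+\rho_n,\quad y_n=q^{\rho_n}u_n,\quad w_m=q^{-\rho_m}u_m,\quad
\varrho=\sum_n\rho_n,\quad z=-v\,q^{\varrho+\sum_m\rho_m}\,Y_k,
\]
and $d_E=\sum_md_m$, $d_F=\sum_nd_n$.

Let $f$ be a symmetric polynomial in the variables at $k$. Let $C^f$ be the sum over the components of $d$ at $k$ of the following factors of $I^f$: the descendant, the Vandermonde ratio and the power of $-v$ at $k$, the factors of the arrows $\alpha,\beta$, and $Y^{|d|}$. Define $C'^{\,f'}$ in the same way, with the arrows $\alpha^*,\beta^*,[\beta\alpha]$. The omitted factors are the same on both sides.

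The coefficients of $C^f$ and $C'^{\,f'}$ are finite sums of classes with supports on $\mc Y$ and $\mc Y'$. They are equivariant for the full diagonal torus $\mathbb T$ of $GL(E)\times GL(F)$.

\subsubsection*{Reduction to fixed points}
Let $\Sigma\subset\Hom(E,F)$ consist of the matrices whose entry $m\to n$ vanishes unless $d_m-\rho_m\ge\tilde d_n$. Both $\kappa C^f$ and $C'^{\,f'}$ have support in
\[
\mc K=\{M\in\Sigma,\ \re\tr(b\bar M)\le0\}\subset\mc Y'.
\]

\begin{lem}\label{lem:inj}
A class in $H^*_{\mathbb T}(\mc Y',\mc Y'\setminus\mc K)$ is determined by its restrictions to the fixed points of $\mc Y'$.
\end{lem}
\begin{proof}
Put $\mc Y_\Sigma=\mc Y\cap(\Gr\times\Sigma)$. The set $\{M\in\Sigma,\ \re\tr(b\bar M)>0\}$ is a bundle of open half-spaces over $(\Gr\times\Sigma)\setminus\mc Y_\Sigma$. With the Thom isomorphism, this identifies our group with the equivariant Borel--Moore homology of $\mc Y_\Sigma$.

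The space $\Sigma$ is stable under a Borel subgroup of $GL(F)$ containing the diagonal torus. Hence $\mc Y_\Sigma$ is a vector bundle over each Schubert cell, and our group is free over $H^*_{\mathbb T}(\mathrm{pt})$. All fixed points lie in $\mc K$, so the kernel of restriction is torsion by the localization theorem. It therefore vanishes.
\end{proof}

\subsubsection*{Contributions of fixed points}
A fixed point has $M=b=0$, and $A$ is the coordinate subspace given by a subset $K$. The roots of $V_k$ restrict to the $x_n$ with $n\in K$, and those of $V_k'$ to the $x_n$ with $n\notin K$.

A summand of $C^f$ vanishes unless the component of $d$ belonging to each $n\in K$ is at least $\tilde d_n$. A summand of $C'^{\,f'}$ vanishes unless the component belonging to each $n\notin K$ is at most $\tilde d_n$. By \eqref{eq:rec}, raising a component in the first case multiplies $\Gamma_d$ on the right by $zR(u)/P(qu)$. Lowering one in the second case multiplies it by $(z/q)R(u/q)/P(u/q)$. Consequently
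\begin{equation}\label{eq:fixed}
\kappa C^f|_K=B_KF_K(f),\qquad C'^{\,f'}|_K=B_K'F_K'(f'),
\end{equation}
where $B_K$ and $B_K'$ are the terms for $f=f'=1$ in which all components equal $\tilde d_n$. The term $B_K$ includes the factor $\prod_{m,\,n\notin K}(x_n-x_m)$ coming from $\kappa$.

Write $\doteq$ for equality up to a constant in $\pm v^\Z$ that is independent of $K$ and $d$. We claim that
\begin{equation}\label{eq:base}
B_K'\doteq B_KY_k^{-\varrho}.
\end{equation}
There are three factors to compare.

\emph{(i) Arrows incident to $E$.} By \eqref{eq:target}, the arrows $[\beta\alpha]$ contribute $v^{\varrho d_E}\prod_{m,n}\gamma^{mn}_{\rho_m}(d_m,\tilde d_n)$ up to a constant. The factors with $n\in K$ are the contribution of the arrows $\alpha$ to $B_K$. By \eqref{eq:mass}, those with $n\notin K$ combine with the arrows $\alpha^*$ to give the factor coming from $\kappa$, up to a constant. The ratio of primed to unprimed factors is thus $\doteq v^{\varrho d_E}$.

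\emph{(ii) Arrows between $k$ and $F$.} Put $g_{nn'}=\gamma_0^{nn'}(\tilde d_n,\tilde d_{n'})$. By \eqref{eq:target} and \eqref{eq:source}, the arrows $\beta$ and $\beta^*$ contribute, up to constants,
\[
v^{\varrho\sum_{n\in K}\tilde d_n}\prod_{n\in K}\prod_{n'}g_{nn'}
\qquad\text{and}\qquad
v^{-\varrho\sum_{n\notin K}\tilde d_n}\prod_{n}\prod_{n'\notin K}g_{nn'} .
\]
By \eqref{eq:roots}, the factors with both indices in $K$, or both outside $K$, cancel the Vandermonde ratios and the powers of $-v$. On both sides $\prod_{n\in K,\,n'\notin K}g_{nn'}$ remains. The ratio is thus $\doteq v^{-\varrho d_F}$.

\emph{(iii) The monomial.} If $B_K$ contains $Y^e$, then \eqref{eq:trop} shows that $B_K'$ contains $Y^{e-\varrho e_k}$. By \eqref{eq:comm}, this equals $v^{\varrho(d_F-d_E)}Y^eY_k^{-\varrho}$.

The three powers of $v$ cancel, which proves \eqref{eq:base}.

\subsection{Proof of Theorem \ref{thm:dual}}
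Let $\epsilon=1$, and rescale $\kappa$ so that \eqref{eq:base} is an equality. By \eqref{eq:comm}, the left action of $-vY_k$ on $\kappa C^f$ is right multiplication by
\[
-v\,\frac{\prod_mu_m}{\prod_nu_n}\,Y_k=\eta .
\]
So $\Psi(Y_k)$ acts as $(\eta;q)_\infty$. Apply Lemma \ref{lem:hyp} with $N=N_f(k)$ and $N'=N_a(k)$. If $N=N'$, put $\Theta=Y_k^\varrho\mathsf h$. Otherwise put $\Theta=Y_k^\varrho$ and absorb $\mathsf h^{\pm1}$ into the descendants.

By \eqref{eq:fixed} and \eqref{eq:base}, both identities \eqref{eq:dual} hold at every fixed point with $C,C'$ in place of $I,I'$. The descendants in them have coefficients that are symmetric polynomials in the $y_n$ and the $w_m$, and these polynomials do not depend on $d$. Taking homogeneous parts gives (1), while (2) and (3) follow from the values of $\mathsf h$.

By Lemma \ref{lem:inj}, the identities hold with supports in $\mc K$. Multiply them by the omitted factors and by any descendant at the other nodes. The resulting identities have supports in $\Rep^\circ_d\times\mc K$. There $\re\sw'\le0$, because $\tr[W]$ vanishes on $\Rep_d^\circ\times\Sigma$. They therefore hold in critical cohomology. Summing over the remaining components of $d$, which Lemma \ref{lem:conv} allows, proves \eqref{eq:dual} for the premutation. Lemma \ref{lem:reduce} gives it for the mutation.

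Now let $\epsilon=-1$. The premutation has $\theta_k'>0$ and no $2$-cycle through $k$, so the case just proved applies to it. A second premutation restores the basis of $\mathsf L$ and the graded arrows $\alpha,\beta$. Its potential is
\[
[W]+\sum\big([\beta\alpha]+\beta\alpha\big)[\alpha^*\beta^*].
\]
As in \cite{DWZ}, change the sign of each $\alpha$ and then substitute $[\beta\alpha]+\beta\alpha$ for $[\beta\alpha]$. We get $W+\sum[\beta\alpha]([\alpha^*\beta^*]+h_{\alpha\beta})$, where the $h_{\alpha\beta}$ are convergent, homogeneous and free of the arrows $[\alpha^*\beta^*]$. A translation of those arrows removes them. By Lemma \ref{lem:reduce}, the second premutation has the same $I$-functions as the original QP, and the first has the same $I$-functions as the mutation. Inverting the isomorphism already constructed proves the theorem. \qed

\section{Proof of the quantum cluster algebra theorem}\label{sec:action}
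Call $\theta$ \emph{anticanonical} if $(c\cdot e)(\theta\cdot e)\ge0$ for all nonzero $e\in\Z^{Q_g}$ with $0\le e\le r$. Call it \emph{strictly anticanonical} if these inequalities are strict. Every small generic perturbation of $c=(c_k)$ is anticanonical.

\begin{thm}\label{thm:action}
Let the graded QP be nondegenerate.
\begin{enumerate}
\item $\mathscr A_q\cdot\mc M\subset\mc M$, and each nonzero element of $\mathscr A_q$ acts injectively.
\item Suppose $\theta$ is anticanonical. For each quantum cluster variable $\xi$ there is an integer $n_\xi$ such that, for all homogeneous $f\in\mc P$, the series $\xi\cdot I^f$ is a finite sum $\sum_gI^ga_g$ with $g\in\mc P$, $\deg g\le\deg f+n_\xi$ and $a_g\in\Z[v^{\pm1}]((X))$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) We use induction on the number of mutations leading to a cluster variable $\xi$, for all data simultaneously. Initial variables preserve $\mc M$ by \eqref{eq:insert}. Let the first mutation be at $k$. By \eqref{eq:FG}, $\Psi_k\xi\Psi_k^{-1}$ is obtained from the seed $(X^{e_i'})$ by one mutation fewer. It therefore preserves $\mc M'$. Theorem \ref{thm:dual} now shows that $\xi$ preserves $\mc M$.

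For nonzero $\xi\in\mc T$ and $I\in\mc H((X))$, the lowest term of $\xi\cdot I$ is the product of the lowest terms and a unit $L^\m$. So $\xi\cdot I\ne0$.

(2) Give a homogeneous term $I^fX^\m$ the \emph{weight} $\deg f-r(\m)$. Let $\mc M(e,n)$ consist of the convergent sums, over $\Z[v^{\pm1}]$, of terms of weight $e$ with $\deg f\le n$. Then $X_i$ maps $\mc M(e,n)$ into $\mc M(e,n+r_i)$.

If $\epsilon c_k\ge0$, the map $I\mapsto\Phi(I)\Theta^{-1}$ is a bijection $\mc M(e,n)\to\mc M'(e,n)$. This follows from Theorem \ref{thm:dual}, because conjugation by $\Theta^{\pm1}$ multiplies $X^\m$ by a power of $v$ and, only when $r(p_k)=0$, by finitely many factors $(1+v^sY_k^\epsilon)^{\pm1}$. Suppose that every mutation leading to $\xi$ has $\epsilon c_k\ge0$. The induction in (1) then gives
\begin{equation}\label{eq:finite}
\xi\cdot I^f=\sum_\m I^{f_\m}X^\m,\qquad 0\le\deg f_\m=\deg f+r(\m)\le\deg f+n_\xi ,
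\end{equation}
where $n_\xi$ is the rank of the node carrying $\xi$.

In general, replace $\vartheta$ by $\vartheta-sr$ for a large generic $s$. This replaces $\theta$ by $\theta+sc$, which has the same stable locus and the same $I$-functions. For large $s$, each of the finitely many mutations has $\epsilon c_k\ge0$. So \eqref{eq:finite} holds in the new completion. Since $r(\m)$ is bounded in \eqref{eq:finite}, the right side also converges for $\vartheta$. Finally, $\mc P$ has finite rank in bounded degree, so the terms can be collected into a finite sum.
\end{proof}

\section{The classical limit for acyclic quivers}\label{sec:acyclic}
Let $Q$ be acyclic, with $W=0$ and $\rho=0$. This QP is nondegenerate \cite{DWZ}. Assume that $\mc X$ is nonempty and projective, so $\mc Z=\mc X$. Write $\mu$ for the frozen variables $u_a$, and $\lambda$ for the frozen $\sigma_a$. Put $\Bbbk=\Q[v^{\pm1}]$ and $\mc R=\Bbbk[\mu]((X))$.

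For a cocharacter $\nu$ of $T$ and a polynomial $g$, define
\[
E_\nu(u)=\prod_{\substack{a\to b\\ \nu_a>\nu_b}}\ \prod_{s=0}^{\nu_a-\nu_b-1}(u_b-q^{-s}u_a),\qquad
\partial g=\frac1\Delta\sum_{\pi\in\mathfrak S}\operatorname{sgn}(\pi)\,\pi g .
\]
We use two known presentations.
\begin{itemize}
\item By \cite{ES}, $H^*(\mc X;\Q)$ is the quotient of $\Q[\sigma]^{\mathfrak S}$ by $\lambda$ and the elements $\partial(gE_\nu)(\sigma)$. Here $\nu$ is plus or minus the indicator function of a set of gauge indices, with $\theta\cdot|\nu|>0$. We call such $\nu$ \emph{elementary}. They describe the unstable coordinate subspaces. Since the cohomology is even, $H_S^*(\mc X)$ is free over $\Q[\lambda]$.
\item By \cite[Theorem 1.2]{ZZ}, the quasimap quantum cohomology $QH_S^*(\mc X)$ is the quotient of $\C[\sigma]^{\mathfrak S}[[\mathsf Q]]$ by the elements $\partial\big(g(E_\nu-\mathsf Q^{|\nu|}E_{-\nu})\big)(\sigma)$ at $q=1$, for effective $\nu$. Here $\mathsf Q$ denotes the sign-twisted K\"ahler variables of that theorem, with degrees in our sign convention.
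\end{itemize}
Choose homogeneous $f_1,\dots,f_\chi\in\mc P$ giving a basis of $H^*(\mc X;\Q)$, so that $\chi=\chi(\mc X)$. Let $\mc R_1=\C[\lambda,t]((X))$, with $v=1$. We extend scalars to $\mc R_1$ by
\[
v\mapsto1,\qquad \mu\mapsto t+\lambda,\qquad \mathsf Q_k\mapsto(-1)^{N_a(k)+1}Y_k .
\]
Let $c_t(V_i)=\prod(t+\sigma_a)$, the product being over the indices at $i$.

\begin{thm}\label{thm:acyclic}
\begin{enumerate}
\item $\mc M_\Bbbk$ is a free right $\mc R$-module with basis $I^{f_1},\dots,I^{f_\chi}$.
\item The left action gives an embedding $\mathscr A_q\hookrightarrow\Mat_\chi(\mc R)$. If $\theta$ is strictly anticanonical, its image lies in $\Mat_\chi(\mc T\otimes\Q[\mu])$.
\item The rule $I^f\mapsto f(t+\sigma)$ identifies $\mc M_\Bbbk\otimes\mc R_1$ with $QH_S^*(\mc X)\otimes\mc R_1$. Each $\xi\in\mathscr A_q$ acts there as quantum multiplication by $\psi(\xi|_{v=1})$, where $\psi$ is the homomorphism from the classical cluster algebra with $\psi(X_i)=c_t(V_i)X_i$.
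\end{enumerate}
\end{thm}
\begin{proof}
We first derive the difference equations. When $d$ is replaced by $d+\nu$, the factor $\gamma_0^{ab}$ is multiplied by its share of $E_{-\nu}(u)/E_\nu(uq^\nu)$, by $(-1)^{\nu_b}v^{d_b\nu_a-d_a\nu_b}$, and by a power of $v$ independent of $d$. With \eqref{eq:comm}, this gives
\[
E_\nu(uq^\nu)\,\Gamma_{d+\nu}=\varepsilon_\nu E_{-\nu}(u)\,\Gamma_dY^{|\nu|},
\]
where $\varepsilon_\nu$ is $\prod_k(-1)^{(N_a(k)+1)|\nu|_k}$ times a power of $v$. Multiply by $g(uq^\nu)$, sum over $d$ and antisymmetrize. We obtain
\begin{equation}\label{eq:qde}
I^{\partial(gE_\nu)}=\varepsilon_\nu\,I^{\partial(g(uq^\nu)E_{-\nu})}\,Y^{|\nu|}.
\end{equation}

(1) By the first presentation and induction on degree, each descendant is a $\Bbbk[\mu]$-combination of the $f_j$ plus a sum of terms $\partial(gE_\nu)$ with $\nu$ elementary. Equation \eqref{eq:qde} raises the $\vartheta$-order of the latter terms by at least a fixed positive amount. Iterating shows that the $I^{f_j}$ span $\mc M_\Bbbk$.

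By Lemma \ref{lem:conv}, $I^f$ equals $f(x)$ plus terms of positive order. Taking constant terms, we see that every $f(x)$ with $f\in\mc P$ lies in the $\Q[e^\lambda]$-span of the $f_j(x)$. The classes $f(x)$ span a dense subspace of the completion of $H_S^*(\mc X)$, which is free of rank $\chi$ over $\Q[[\lambda]]$. So the $f_j(x)$ form a basis of it. Considering lowest terms shows that the $I^{f_j}$ are independent. The same proof works over $\Q(v)$.

(2) By Theorem \ref{thm:action}, the action is faithful, and the matrix entries of $\xi\in\mathscr A_q$ have coefficients in $\Q(v)[\mu]$. The matrix of $X_i$ has entries in $\mc R$. Its lowest term is $A_iX_i$, where $A_i\in\Mat_\chi(\Q[\mu])$ represents multiplication by the unit $L_i$. Thus $\det A_i\ne0$, and the inverse matrix has coefficients in $\Q(\mu)[v^{\pm1}]$. The Laurent phenomenon shows that the same is true for $\xi$. Since
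\[
\Q(v)[\mu]\cap\Q(\mu)[v^{\pm1}]=\Bbbk[\mu],
\]
the matrix of $\xi$ has entries in $\mc R$.

This computation also shows that the exponents $\m$ in the matrix lie in finitely many translates of the monoid generated by the vectors $\sum_k|\nu|_kp_k$, with $\nu$ elementary. Equations \eqref{eq:insert} and \eqref{eq:qde} preserve weights. As the coefficients are polynomials in $\mu$, the numbers $r(\m)$ are bounded below. If $\theta$ is strictly anticanonical, $r$ is negative on every generator of the monoid. Then only finitely many exponents occur.

(3) At $v=1$, the polynomials $E_\nu$ and $\Delta$ are unchanged by the translation $u=t+\sigma$. So \eqref{eq:qde} shows that $f(t+\sigma)\mapsto I^f$ annihilates the relations of the second presentation. The resulting map is a surjection between free $\mc R_1$-modules of rank $\chi$, and hence an isomorphism.

By \eqref{eq:insert}, $X_i$ acts as multiplication by $c_t(V_i)X_i$. This is not a zero divisor, since its lowest coefficient is monic in $t$. For $\xi\in\mathscr A_q$, choose $\m\ge0$ such that $X^\m\xi$ is a polynomial in the $X_i$. Then $X^\m\xi$ commutes with every quantum multiplication, and so does $\xi$. Thus $\xi$ acts as multiplication by a class, which is determined by the Laurent polynomial $\xi|_{v=1}$. This defines $\psi$.
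\end{proof}

\begin{ex}
For $Fl(N_1,\dots,N_{n+1})$ all $\theta_k$ are positive, and $c_k=N_{k+1}-N_{k-1}>0$, where $N_0=0$. So $\theta$ is strictly anticanonical and the matrices are Laurent polynomials.

The first case is $\mathbb P^1$, with gauge node $1$ and frozen node $2$. Here $Y=X_2^{-1}$, and the difference equation is $I^{(\mu_1-u)(\mu_2-u)}=-vI^1Y$. In the basis $I^1,I^u$, the two mutable quantum cluster variables act by
\[
X_1\mapsto\begin{pmatrix}0&-\mu_1\mu_2-vY\\1&\mu_1+\mu_2\end{pmatrix}X_1,\qquad
X_1'\mapsto\begin{pmatrix}\mu_1+\mu_2&\mu_1\mu_2+v^{-1}Y\\-1&0\end{pmatrix}X^{e_2-e_1}.
\]
At $v=1$ these two matrices are quantum multiplication by the Chern polynomials of the tautological line bundle and of its quotient bundle.
\end{ex}

\end{document}
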